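# Biased random walk on the trace of a biased random walk: the critical point, scaling limits, and traps created by iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Croydon and Holmes studied a sequence of biased walks, each running on the trace of the previous one. We show that every walk in the sequence, including the walk on the limiting graph, has a velocity, and that it vanishes at their critical bias. For the first walk we obtain scaling limits in all regimes, with unexpected logarithmic corrections in dimensions two and three. We also show that their sufficient condition for positive speed can fail for the second walk, and we prove it under an additional hypothesis.

## 1. Introduction

Let $d\ge2$, and let $p_0,p_1,\dots,p_\infty$ be strictly positive probability laws on $\{\pm e_1,\dots,\pm e_d\}$. Let $S=X^{(0)}$ be the random walk on $\mathbb Z^d$ with step law $p=p_0$ and drift $\delta\neq0$.

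For $i\geq1$, let $\mathcal Z_i$ be the graph of vertices and edges traversed by $X^{(i-1)}$, and let $\mathcal Z_\infty=\bigcap_i\mathcal Z_i$. The walk $X^{(i)}$ starts at $0$ and chooses among the edges $\{x,x+e\}$ of $\mathcal Z_i$ with probabilities proportional to $p_i(e)$. Probabilities are annealed unless a conditioning is indicated.

Put
$$\lambda_i=\big(\log(p_i(e_j)/p_i(-e_j))\big)_{j\le d}.$$
As in [CH], assume $\lambda_i\cdot\delta>0$ for all $i$. Let $\gamma_i$ be the positive root of
$$E e^{-\gamma_i\lambda_i\cdot S_1}=1.$$
In the notation of [CH], $\gamma_i=\log\alpha_{(i)}/\log\beta_{(i)}$.

### Previous results

Croydon and Holmes [CH] proved that all these walks are transient, and that $X^{(i)}$ has a deterministic velocity $v_i$ for finite $i$. Their Theorem 2 states, for finite $i$, that $v_i=0$ if $\gamma_i<1$ and $v_i\ne0$ if $\gamma_i>1$. Their Open Problems 1–3 concern the velocity for $i=\infty$, the critical case $\gamma_i=1$, and scaling limits.

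Croydon [C] conjectured that, up to lattice effects, $X^{(1)}$ obeys the limit laws of one-dimensional random walk in random environment [KKS]. This predicts displacement of order $n/\log n$ at criticality, as proved for a ladder percolation model in [LM]. I know of no later progress on these questions.

### New results

**Theorem 1.** For every $1\le i\le\infty$, $X^{(i)}_n/n$ converges almost surely to a deterministic multiple $v_i$ of $\delta$.

- **(a)** If $\gamma_i\le1$, then $v_i=0$.
- **(b)** Suppose $i<\infty$ and $\lambda_j\in[1,\infty)\lambda_i$ for $1\le j\le i$. Then $v_i\neq0$ if and only if $\gamma_i>1$. This covers $i=1$, and also $p_1=\dots=p_i$.
- **(c)** For every $d\ge2$ there are $p_0,p_1,p_2$, all biased in direction $e_1$, with $\gamma_2>1$ and $v_2=0$.

This settles Open Problems 1 and 2. Part (c) shows that [CH, Theorem 2(a)] is false as stated for $i=2$. The proof of [CH, Lemma 4.2] bounds a resistance in $\mathcal Z_i$ by the resistance along a segment of $S$. For $i\ge2$, that segment need not lie in $\mathcal Z_i$.

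Call generation $i$ *aligned* if $\lambda_i$ is a positive multiple of $\lambda_0$, and set
$$L(h)=\begin{cases}h^{-1/2}&\text{aligned, }d=2,\\ 1/\log h&\text{aligned, }d=3,\\ 1&\text{otherwise.}\end{cases}$$

The next two theorems concern $X=X^{(1)}$. Write $\gamma=\gamma_1$, $v=v_1$ and $\mathbb G=\lambda_1\cdot\mathbb Z^d\subset\mathbb R$. Let $\tau$ be the duration of a regeneration cycle of $X$ (Section 5.1), and let $f(t)=P(\tau>t)$.

**Theorem 2.** As $t\to\infty$,
$$f(t)\asymp t^{-\gamma}L(\log t),\qquad f(e^at)/f(t)\to e^{-\gamma a}\quad(a\in\mathbb G).$$
If $L\equiv1$, then $t^\gamma f(t)=\Pi(\log t)+o(1)$, where $\Pi$ is continuous, positive and $\mathbb G$-periodic. In particular, $\Pi$ is constant when $\mathbb G$ is dense.

**Theorem 3.** Put $\ell_n=L(\log n)$. There are deterministic $b_n$ such that $(X_{\lfloor ns\rfloor}-nsv)/b_n$, $s\ge0$, has the following limits in finite-dimensional distributions.

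| Regime | Order of $b_n$ | Limit |
|---|---|---|
| $\gamma<1$ | $n^\gamma/\ell_n$ | $\delta$ times an inverse $\gamma$-stable subordinator |
| $\gamma=1$ | $n/(\ell_n\log n)$ | $s\delta$ |
| $1<\gamma<2$ | $(n\ell_n)^{1/\gamma}$ | $-\delta$ times a centred, spectrally positive $\gamma$-stable process |
| $\gamma=2$ | $(n\ell_n\log n)^{1/2}$ | $\delta$ times a real Brownian motion |
| $\gamma>2$ | $n^{1/2}$ | a nondegenerate $d$-dimensional Brownian motion |

Rows 1 and 3 require $\mathbb G$ to be dense. If $\mathbb G$ is discrete, every sequence has a subsequence along which these rows hold with a nondegenerate semistable process in place of the stable one. Outside this subsequential case, if $L\equiv1$, then $b_n$ can be taken to be a constant times the listed order.

For example, if $p_1=p_0$, then $\gamma=1$ and $X_n/b_n\to\delta$ in probability, where
$$b_n\asymp \frac n{\sqrt{\log n}}\quad(d=2),\qquad b_n\asymp\frac{n\log\log n}{\log n}\quad(d=3),\qquad b_n\sim\frac{cn}{\log n}\quad(d\ge4).$$
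So the normalisations conjectured in [C] are correct when $L\equiv1$ or $\gamma>2$, and need a correction otherwise.

I do not determine the ballisticity threshold for arbitrary intermediate biases. When $L\not\equiv1$, the slowly varying factor in $f$ is identified only up to constants.

## 2. Networks, blocks and the velocity

Fix $i$ and drop it from $\lambda_i,\gamma_i$. Put $V(x)=\lambda\cdot x$ and $V_k=V(S_k)$. Positive constants $c,C$ may change from line to line.

### Standard facts

The walk $X^{(i)}$ is the network walk with conductances $\mathsf c(x,x+e)=p_i(e)e^{V(x)}$. Write $\mathsf c(x)\asymp e^{V(x)}$ for the total conductance at $x$, and $R$ for effective resistance. Let $\rho(x,y)$ be the least total resistance of a path from $x$ to $y$, and let $N(x)$ count visits to $x$.

On a fixed transient network [LP, Chapters 2–3],
$$E_yN(x)=\mathsf c(x)R(y,\infty)P_x(\text{hit }y),\tag{1}$$
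$$R(y,\infty)P_x(\text{never hit }y)\le\rho(x,y).\tag{2}$$
The left side of (2) is a voltage difference for a unit current, and each edge carries current at most one. In (2), $y$ may be a finite set wired to a point.

Starting from $x$, $N(x)$ is geometric. From any starting point, the expected number of visits to $x$ before hitting $y$ is at most $\mathsf c(x)\rho(x,y)$.

For a nearest-neighbour walk $Z$ on $\mathbb Z^d$ with positive step probabilities and nonzero drift,
$$\sum_kP(Z_k=x)\le C(1+|x|)^{-(d-1)/2},\qquad d_{\rm TV}(Z_k,Z_k+x)\le C|x|/\sqrt k.\tag{3}$$
The first bound follows from [NS]. The second, valid for $x$ of even parity, is the usual coordinatewise coupling bound. Exponentially small bounds on deviations from a drift come from Hoeffding's inequality.

### Blocks

Fix a step $e_*$ with $V(e_*)>0$. Call a time $k$ a *gate* if
$$S_k-S_{k-1}=e_*,\qquad V_j<V_k\le V_l\quad\text{for all }j<k\le l.$$
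Let $T_1<T_2<\cdots$ be the gates. By standard regeneration theory [SZ, Sz], the path pieces between gates are i.i.d., and their lengths have an exponential moment. The path after a gate has the law of $S$ conditioned on $\inf_kV_k\ge0$.

Block $k$ has vertex set $S[T_k,T_{k+1})$. The edge entering it is a cut edge, so every walk crosses it.

Use the stack construction of [DF]. At each vertex, for each generation $j$, place an i.i.d. sequence of $p_j$-directions. The walk takes the next unused direction that points along an edge of $\mathcal Z_j$. Let $\omega_k$ consist of the increments and stacks of block $k$. The $\omega_k$ are i.i.d.

A backward crossing of a gate edge is followed by a return across that edge, without using any stack to its right. By induction on the generation, all traces and visit counts from block $k$ onwards are therefore functions of $(\omega_k,\omega_{k+1},\dots)$. Taking intersections gives the same conclusion for $\mathcal Z_\infty$, and then for $X^{(\infty)}$.

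Let $\xi_k$ be the time $X^{(i)}$ spends in block $k$, and let $U_k$ be its number of backward crossings of gate $k$. The sequence $(\xi_k,U_k)$ is stationary and ergodic. By transience, $P(U_k=0)>0$. Call $k$ a *renewal* if $U_k=0$.

Renewals have positive density, so the ratio of consecutive renewals tends to one. At a renewal $k$, the hitting time of $S_{T_k}$ is $\xi_1+\dots+\xi_{k-1}$ plus a fixed finite initial delay. Between the hitting times of consecutive renewals, the walk stays in the intervening blocks. The ergodic theorem now gives, including for $i=\infty$,
$$\frac{X_n^{(i)}}n\longrightarrow v_i=\frac{E(T_2-T_1)}{E\xi_1}\,\delta\quad\text{a.s.}\tag{4}$$

We also use $S$ indexed by $\mathbb Z$. The stack construction consistently defines walks coming from $-\infty$. The left end has finite total conductance, so excursions to the left return. Counting each vertex at its first visit by $S$ gives
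$$\frac{E\xi_1}{E(T_2-T_1)}=E\big[N(0);\,0\notin S(-\infty,-1]\big].\tag{5}$$

## 3. Two non-intersection estimates

As in [CH], consider the tilted law $q(e)=p(e)e^{-\gamma V(e)}$. By strict convexity, its drift $\hat\delta$ satisfies $V(\hat\delta)<0$. Let $Y,Y'$ be independent walks from $0$ with step laws $q(-\cdot)$ and $p$. Both have positive $V$-drift. Fix $c_0>0$ below both drifts.

In the aligned case $\gamma\lambda=\lambda_0$, so $Y$ and $Y'$ have the same law.

Otherwise $\delta$ and $\hat\delta$ are linearly independent. Indeed, the strictly convex set $\{\theta:Ee^{\theta\cdot S_1}\le1\}$ has outward normals $-\delta$ at $-\lambda_0$ and $\hat\delta$ at $-\gamma\lambda$. If $\hat\delta$ were a multiple of $\delta$, necessarily a negative one, these two points would coincide.

Fix a unit vector $w\perp\delta$, with $w\cdot\hat\delta>0$ in the non-aligned case. We have
$$\sum_{u\le n}\sum_{u'\ge0}P(Y_u=Y'_{u'})\le C/L(n).\tag{6}$$
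In the aligned case, (3) bounds the inner sum by $C(1+u)^{-(d-1)/2}$; compare [SSSWX]. Otherwise each term is at most $Ce^{-c(u+u')}$.

**Lemma 4.** Fix $0<\varepsilon\le1/4$ and $K\ge1$. Let $\mathcal F_n$ be the event that $Y[0,n]\cap Y'[1,\infty)=\varnothing$ and
$$w\cdot(Y_l-Y_k)\le\big(\varepsilon-(l-k)/n\big)\sqrt n\qquad(0\le k\le l\le n),\tag{7}$$
$$|w\cdot(Y'_l-Y'_k)|\le\varepsilon\sqrt n\qquad(0\le k\le l\le Kn).\tag{8}$$
Then $P(\mathcal F_n)\ge cL(n)$ for large $n$.

*Proof.* We use a last-intersection decomposition in the spirit of Lawler [La]. For a large constant $K'$, consider the event that (7) holds on $[0,2n]$, that (8) holds on $[0,(K+K')n]$, and that $|Y'_k|>2n$ for all $k\ge K'n$.

Its probability is bounded below, by Donsker's theorem. In the non-aligned case, (7) holds with probability tending to one because $w\cdot Y$ has negative drift.

On this event, let $u'$ be the last time $Y'$ visits $Y[0,2n]$, and write $Y'_{u'}=Y_u$. Then $u'<K'n$, and (7)–(8) force $u\le2\varepsilon n$. The walks shifted to times $u,u'$ therefore satisfy $\mathcal F_n$. A union bound and independence of increments give
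$$c\le P(\mathcal F_n)\sum_{u\le n}\sum_{u'}P(Y_u=Y'_{u'}).$$
Apply (6). ∎

Define
$$J_n=\max\{u\wedge u':Y_u=Y'_{u'},\ u\le n\}.$$
Let $\Lambda$ be the least $k\ge1$ such that $V(Y_l),V(Y'_l)\ge c_0l$ for all $l\ge k$.

**Lemma 5.** For $k\ge1$ and $n\geq2$,
$$P(J_n<k)\le Ck^2L(n),\qquad P(J_n<k,\ \Lambda=k)\le Ce^{-ck}L(n).$$

*Proof.* It suffices to prove the first bound conditionally on the first $k$ steps of both walks. Indeed, for $k\geq2$, the event $\Lambda=k$ forces a deviation of probability $Ce^{-ck}$ at time $k-1$.

Only the aligned case with $d\le3$ and $k\le cn$ needs proof. We may assume $\delta\cdot e_1>0$. Restart both walks at time $k$, and let $l_0$ be the larger of their first coordinates. Let $D_l$ be the difference of their first hitting points of $\{x_1=l_0+l\}$.

Then $D$ is a random walk on $\mathbb Z^{d-1}$ with $E|D_0|^2\le Ck^2$. Its steps are differences of i.i.d. variables with full support and finite variance. Their characteristic function $\chi$ is therefore nonnegative, and $1-\chi(\theta)\asymp|\theta|^2$ on $[-\pi,\pi]^{d-1}$.

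Put $g(y)=\sum_{l\le cn}P_y(D_l=0)$. Fourier inversion gives
$$g(0)\ge c/L(n),\qquad g(0)-g(y)\le C\int\frac{1-\cos(\theta\cdot y)}{1-\chi(\theta)}\,d\theta\le C|y|^2.$$
The probability of hitting $0$ from $y$ by time $cn$ is at least $g(y)/g(0)$. So $D$ avoids $0$ up to that time with probability at most $Ck^2L(n)$.

For small $c$, $Y$ reaches level $l_0+cn$ by time $n$ except with exponentially small probability. A zero of $D$ by time $cn$ then forces $J_n\ge k$. ∎

## 4. Proof of Theorem 1

The velocity was constructed in (4).

### Part (a)

Let $\mathcal C_n$ be the event that $S(-\infty,-1]$, $S[0,n]$ and $S[n+1,\infty)$ are pairwise disjoint. On $\mathcal C_n$, every walk visits $0$, and the edge $\{S_n,S_{n+1}\}$ separates $0$ from $+\infty$.

Let $Q_n$ be the law under which steps $1,\dots,n$ have law $q$ and the others have law $p$. By (1) and the series law, the right side of (5) is at least
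$$c\sum_nE[e^{-V_n};\mathcal C_n]=c\sum_nE_{Q_n}[e^{-(1-\gamma)V_n};\mathcal C_n]\ge c\sum_nQ_n(\mathcal C_n,\ V_n\le0).\tag{9}$$

Under $Q_{2n}$, the pairs
$$\big((S_{2n-k}-S_{2n})_{k\le n},\ (S_{2n+k}-S_{2n})_{k\geq0}\big),\qquad \big((-S_k)_{k\le n},\ (-S_{-k})_{k\geq0}\big)$$
are independent copies of $(Y[0,n],Y')$. With probability at least $cL(n)^2$, both satisfy $\mathcal F_n$ with $\varepsilon=1/4$. Then the past avoids $S[0,n]$ and the future avoids $S[n,2n]$. Also, $y_k=w\cdot(S_k-S_n)/\sqrt n$ satisfies
$$y\le-\tfrac12\text{ on }[-Kn,0],\quad y\le\tfrac14\text{ on }[0,n],\quad y\ge-\tfrac14\text{ on }[n,2n],\quad y\ge\tfrac12\text{ on }[2n,(K+2)n].$$

Take $K$ large. Except with exponentially small probability, $S[(K+2)n,\infty)$ avoids $S(-\infty,2n]$, the set $S(-\infty,-Kn]$ avoids $S[0,\infty)$, and $V_{2n}\le0$. Together these conditions imply $\mathcal C_{2n}$. Hence
$$Q_{2n}(\mathcal C_{2n},\ V_{2n}\le0)\ge cL(n)^2\ge c/n.$$
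The series (9) diverges, so $v_i=0$. ∎

### Part (b)

By (a), we may assume $\gamma>1$. Write $\lambda_j=\kappa_j\lambda$ with $\kappa_j\ge1$. Put
$$T=T_2-T_1,\qquad Z=T+\sum_{l\ge T_2}e^{-(V_l-V_{T_2})}.$$
The variable $Z$ has all moments.

Let $D_j$ be the least $s\geq0$ such that every vertex $x$ of $\mathcal Z_j$ in block 1 is joined to $S_{T_2}$ by a simple path in $\mathcal Z_j$ on which $V\ge V(x)-s$. Then $D_j\le|\lambda|T$. Continuing such a path to infinity shows that, in the $j$th network,
$$R_j(x,\infty)\le CZe^{\kappa_j(D_j-V(x))}.\tag{10}$$

We claim that for each $j\le i$ there is $\theta>1$ with $Ee^{\theta D_j}<\infty$.

For $j=1$, follow $S$ from $x$. Since $e^{-\gamma V_k}$ is a martingale,
$$P(D_1>s)\le P(T>s^2)+Cs^2e^{-\gamma s},$$
which suffices.

If $D_{j+1}>s$, then $X^{(j)}$ visits some $x$ in the block and later visits some $y$ in the block with $V(y)<V(x)-s$. Sum (1) over these pairs and use (10). Given $S$ and $\mathcal Z_j$, the probability is at most
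$$\min\{1,CZ^3e^{\kappa_j(D_j-s)}\}\mathbf 1_{\{T\ge cs\}}\le CZ^3e^{D_j-s}\mathbf 1_{\{T\ge cs\}}.$$
Hölder's inequality and the exponential tail of $T$ give $P(D_{j+1}>s)\le Ce^{-(1+c)s}$. This proves the claim.

Finally, (1) and (10) give $E\xi_1\le CE[Z^2e^{D_i}]<\infty$, so $v_i\neq0$. ∎

### Part (c)

The idea is that $S$ can draw a long ladder more cheaply than it can make one long backtrack. The walk $X^{(1)}$ then turns one rail into a dead end.

**Parameters.** Let $p(e)=\eta$ for $e\ne e_1$, and let $p(e_1)=a=1-(2d-1)\eta$, where $\eta=1/(20(2d-1)^2)$. Put $\alpha=a/\eta$ and
$$\Phi(x)=\eta\sum_{g\ge1}(g+1)x^g=\eta\big((1-x)^{-2}-1\big).$$
Since $1-a^3\le3(2d-1)\eta$, we have $\Phi(a^3)\ge20/9-\eta>1$. Choose $\theta\in(0,1)$ and $\beta\in(1,\alpha)$ such that
$$\Phi(a^3\theta^3\beta/\alpha)>1.\tag{11}$$
Choose $p_2$ with $\lambda_2=(\log\beta)e_1$. Then $\gamma_2=\log\alpha/\log\beta>1$.

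Next choose an integer $K$ with $(3K)^{-1/K}\ge\theta$. A simple symmetric walk on $\mathbb Z$ reaches $l\geq1$ before returning to $0$ with probability $1/(2l)$. Choose $p_1$ with $\lambda_1$ a positive multiple of $e_1$, and with $p_1(\pm e_1)$ so close to $1/2$ that these paths have total $p_1$-weight at least $1/(3K)$ for each $l\le K$.

On any graph, an available step $e$ has probability at least $p_1(e)$. By concatenation, $X^{(1)}$ traverses any available straight $e_1$-segment of length $s$, in either prescribed direction and without leaving it, with probability at least $c\theta^s$.

**Ladders.** Call the lines $\mathbb Ze_1$ and $e_2+\mathbb Ze_1$ rails 0 and 1, and call $x_1$ the level. Take $k$ odd and integers $0=s_0<s_1<\dots<s_k=s$. Starting from the origin, form a path as follows.

- In round $j=1,\dots,k$, climb the current rail to level $s_j$. Then descend to level $s_{j-1}$, changing rail exactly once during the descent.
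- In round 1, change rail at level $0$. In round $j\ge2$, change at any of the $s_j-s_{j-1}+1$ available levels.
- After round $k$, climb rail 1 to level $s+1$.

Different choices give different paths. Each path covers both rails between levels $0$ and $s$. It has $2s+1$ upward steps, $s$ downward steps and $k$ sideways steps.

The path stays at nonnegative levels and backtracks across every unit level interval below $s$. It is therefore a possible block. Its probability under the block law is $a^{2s+1}\eta^{s+k}$, because the no-backtracking probabilities at its two ends cancel.

**Dead ends.** Given such a block, ask $X^{(1)}$, on first entering it, to climb rail 0 to level $s$, descend rail 0 to level $0$, cross the bottom rung, climb rail 1, and leave the block forever. This has probability at least $c\theta^{3s}$. Here the event of never returning depends only on later blocks and has a fixed positive probability.

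In the resulting graph $\mathcal Z_2$, rail 0 is a dead end of length $s$ attached at the origin. The bottom rung separates the origin from infinity, so $R(0,\infty)\ge c$. By (1), $X^{(2)}$ makes on average at least $c\beta^s$ visits to the tip.

Sum over all these blocks, using $a^2\eta=a^3/\alpha$ and (11):
$$E\xi_1\ge c\sum_{k\text{ odd}}\Phi(a^3\theta^3\beta/\alpha)^{k-1}=\infty.$$
By (4), $v_2=0$. ∎

## 5. Proof of Theorem 2

From now on $i=1$. A long cycle comes from one deep descent of $V(S)$. As in the one-dimensional analysis of [ESZ], the trapping time factors into a conductance near the top, a resistance near the bottom, and an exponential variable. Here self-intersections can short-circuit the resistance, and this produces the factor $L$.

### 5.1 Cycles

A *cycle* consists of the blocks between consecutive renewals. Let $M$ be its number of $S$-steps, $\Delta$ its displacement, and $\tau$ the time $X$ spends in it. Put $\mu=EM$.

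**Lemma 6.** The cycles are i.i.d., and $P(M>n)\le Ce^{-c\sqrt n}$.

*Proof.* The pair $(\xi_k,U_k)$ is a function of $\omega_k$ and $U_{k+1}$, while $U_{k+1}$ depends only on later blocks. Read the blocks from right to left, as in [KKS]. The strong Markov property at the zeros of $U$ gives i.i.d. cycles.

Let $I_k$ be the event that, after first crossing gate $k$, the walk crosses gate $k+l$ before recrossing gate $k$. It depends only on $\omega_k,\dots,\omega_{k+l-1}$, and has probability at least $P(U_k=0)>0$. By (1),
$$P(I_k,\ U_k>0)\le E\Big[1\wedge C\sum_{n\ge l}e^{-(V_{T_k+n}-V_{T_k})}\Big]\le Ce^{-cl}.$$
Thus $l^2$ consecutive gates contain no renewal with probability at most $(1-c)^l+Cle^{-cl}$. Conditioning on an initial renewal costs only a constant factor. The exponential moment of block lengths finishes the proof. ∎

### 5.2 A reference trap

Let $h\to\infty$ and $t=e^{h+O(1)}$. Call a quantity *negligible* if it is $o(t^{-\gamma}L(h))$. Set
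$$m=\lceil\log^2h\rceil,\qquad r=m^{10}.$$

Let $W$ be a walk with step law $p(-\cdot)$, independent of $Y,Y'$. For $n\geq1$, consider the two-sided path
$$S_k=Y'_k\ \ (k\ge0),\qquad S_{-k}=Y_k\ \ (0\le k\le n),\qquad S_{-n-k}=Y_n+W_k\ \ (k\ge0).\tag{12}$$
We call these its outgoing, descending and incoming strands. Define
$$\sigma=\min\{k:V(Y_k)\ge h-m^4\},\qquad \mathcal B=\{x:|x-Y_\sigma|_1\le r\},$$
$$\mathcal P=\{V(Y_k)>0\text{ for }1\le k\le\sigma,\ \ V(Y'_k)\ge0\text{ for all }k\},\qquad \mathcal H=\{Y'\text{ visits }\mathcal B\}.$$

The *reference path* $S^*$ is (12) with $n=\sigma$ and with a copy $W^*$ in place of $W$. In its trace, let $B=R(\mathcal B,\infty)$, and let $\pi^*$ be the probability that the walk from $-\infty$ hits $\mathcal B$.

Let $\bar B$ be $e^{-h/2}$ plus the resistance from $Y_\sigma$ to infinity in the trace of $Y[0,\sigma]\cup Y'$. Then $B\le\bar B$, and $\bar B$ does not depend on $W^*$.

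**Lemma 7.** For every $\theta>0$, $E[\bar B^\theta;\mathcal P]\le C_\theta L(h)$. Moreover,
$$P(\mathcal H)\to0,\qquad E\big[\bar B^\gamma;\ \mathcal P\cap(\mathcal H\cup\{\bar B>m\})\big]=o(L(h)).$$

*Proof.* Put $n_0=\lfloor h/(4|\lambda|)\rfloor\le\sigma$ and $J=J_{n_0}$. Follow $Y$ backwards from $Y_\sigma$ to an intersection attaining $J$, and then follow $Y'$. On $\mathcal P$ this gives
$$\bar B\le e^{-h/2}+Ce^{-c_0J}+C\Lambda\mathbf 1_{\{\Lambda>J\}}.$$
Lemma 5 gives the moment bounds. These show that $\{\bar B>m\}$ contributes $o(L(h))$. The display shows that $\{J\ge m\}$ contributes $O(e^{-cm})$.

Except with probability $O(e^{-cr^2})$, $Y'$ spends at most $r^2$ steps in $\{|V-h|\le Cr\}$. Given $Y[0,n_0]$, each possible value of $Y_\sigma$ has probability at most $Ch^{-1/2}$, by (3). Outside the exceptional event,
$$P(\mathcal H\mid Y[0,n_0],Y')\le Cr^{d+2}h^{-1/2}.$$
Hence $P(\mathcal H)\to0$. Since $J$ is determined by $Y[0,n_0]$ and $Y'$, Lemma 5 also gives $m^\gamma P(J<m,\ \mathcal H)=o(L(h))$. ∎

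### 5.3 An asymptotic formula

Put
$$\psi(x)=\exp(-\gamma x-e^{-x}),\qquad u(x)=\sum_{j\ge0}E\psi(x+V(Y_j)).$$
The expected number of visits of $V(Y)$ to a unit interval is uniformly bounded, so $u$ is bounded. The key renewal theorem on the line [F, XI.9] gives
$$u(x)-\Psi(x)\to0\qquad(x\to-\infty),\tag{13}$$
where $\Psi$ is positive, continuous and $\mathbb G$-periodic. Explicitly, $\Psi=\Gamma(\gamma)/EV(Y_1)$ if $\mathbb G$ is dense, and $\Psi(x)=s\sum_k\psi(x+ks)/EV(Y_1)$ if $\mathbb G=s\mathbb Z$.

**Proposition 8.** There is a variable $A_\infty\ge0$, independent of the reference path, with all moments and with $P(A_\infty>0)>0$, such that
$$t^\gamma f(t)=\mu E\Big[\pi^*(A_\infty B)^\gamma\,\Psi\big(\log(A_\infty B/t)\big);\ \mathcal P\Big]+o(L(h)).\tag{14}$$
Its law does not depend on $h$ or $t$. The integrand is zero when $A_\infty=0$.

*Proof.* **Step 1: isolate the deepest descent.** Use the two-sided walk $S$. In each cycle, take the lexicographically first pair of times $a\le b$ maximising $V_a-V_b$. Call $b$ the *bottom* and $H=V_a-V_b$ the *depth*. Let $\tau_0$ be the duration of the cycle containing time $0$. Each cycle has one bottom, so
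$$f(t)/\mu=P(0\text{ is a bottom},\ \tau_0>t).$$

Given $S$, the count $N(S_k)$ is dominated by a geometric variable of mean $Cg_k$, where
$$g_k=\sum_{l\ge k}e^{V_k-V_l}.$$
Outside an event of negligible probability $O(e^{-ch^{3/2}})$, the cycle lies in $[-h^3,h^3]$, and every $|k|\le h^3$ satisfies
$$N(S_k)\le h^2g_k,\qquad \sum_{l\ge k+h^2}e^{V_k-V_l}\le1.$$
Then $\tau_0\le Ch^7e^H$. We may therefore assume $H\ge h-m$.

If the chosen pair is $(-n,0)$, then $H=V_{-n}$ and the following event occurs:
$$\mathcal E_n=\{V_k<H\ (k<-n),\quad 0<V_k\le H\ (-n\le k<0),\quad V_k\ge0\ (k\ge0)\}.$$
These events are disjoint. On $\mathcal E_n$, tilt the steps between $-n$ and $0$ to have law $q$. The path becomes (12), with likelihood factor $e^{-\gamma H}$.

The terms with $H>h+m$ total at most $Ce^{-\gamma(h+m)}$, which is negligible. So are the terms with $|H-h|\le m$ and $n>C_1h$, for a large constant $C_1$.

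Call the path *regular* if each of $Z=Y,Y',-W$ satisfies
$$V(Z_l)-V(Z_k)\ge c_0(l-k)\qquad(0\le k\le h^3,\ l\ge k+m^2).$$
Irregularity has probability $O(e^{-cm^2})$. Any error of this size, uniform in $n$, is negligible: there are $O(h)$ remaining terms, each with weight at most $e^{-\gamma(h-m)}$.

On a regular path, descents within the incoming or outgoing strand, inside $[-h^3,h^3]$, have depth $O(m^2)$. Thus, under our restrictions, $\mathcal E_n$ also implies that $0$ is a bottom. Up to a negligible error,
$$f(t)/\mu=\sum_{n\le C_1h}E\big[e^{-\gamma H}P(\tau_0>t\mid S);\ \mathcal E_n,\ |H-h|\le m,\ \text{regular}\big],\tag{15}$$
where $S$ is given by (12).

**Step 2: the trapping time is nearly exponential.** Fix a path counted in (15). Put
$$z=S_{-n},\qquad \mathcal K=S[-n-m^3,-n+m^3],\qquad \mathsf a=\sum_{x\in\mathcal K}\mathsf c(x),\qquad R=R(z,\infty).$$
We call $\mathcal K$ the *core*. Let $\pi$ be the probability that the walk from $-\infty$ hits $z$.

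There is no gate in $(-n-m^3,0]$, so the core lies in the cycle. Regularity gives $\sum_{l\ge-n}e^{-V_l}\le Cm^2$. Hence $R\le Cm^2$, and
$$g_k\le e^{H-cm^3}\qquad(|k|\le h^3,\ |k+n|>m^3).$$
The total time at these sites has mean at most $te^{-cm^3}$.

For $x\in\mathcal K$, we have $\mathsf c(x)\le Ce^H$ and $\rho(x,z)\le e^{-H+Cm^3}$. From any starting point, the expected time in $\mathcal K$ before hitting $z$ is therefore at most $e^{Cm^3}$. By the Markov property, its second moment has a bound of the same form.

Start the walk at $z$ and split it into excursions from $z$, stopping at the first infinite one. Let $\zeta$ be the time in $\mathcal K$ during one excursion. Wald's identities, (1) and (2) give
$$E\big(N(\mathcal K)-N(z)E\zeta\big)^2\le e^{H+Cm^3},\qquad EN(z)\,E\zeta=\mathsf aR+O(e^{Cm^3}).$$
The geometric variable $N(z)$ can be coupled with a standard exponential $\mathbf e$ so that $E|N(z)-\mathbf e\,EN(z)|\le2$. It follows that
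$$E|N(\mathcal K)-\mathsf aR\,\mathbf e|\le e^{H/2+Cm^3}.$$

Uniformly in $b>0$, we have $P(|b\mathbf e/t-1|\le\varepsilon)\le C\varepsilon$. By Markov's inequality, we may thus replace $P(\tau_0>t\mid S)$ in (15) by
$$\pi\exp\{-t/(\mathsf aR)\}.\tag{16}$$
The error is $O(e^{-cm^3})$ per path, apart from the long-cycle event already discarded.

**Step 3: decouple the core from the bottom.** In (15) we can write $n=\sigma+j+m^3$ with $0\le j\le Cm^4$, and sum over $j$. For fixed $j$, the strong Markov property makes the following independent:

- the pair $(Y[0,\sigma],Y')$;
- the next $j$ steps of $Y$, called the *middle steps*;
- the $2m^3$ steps of the core;
- the remaining steps of $W$.

Let $\mathcal T$ be the event that $-n$ is the first time at which $V$ attains its maximum over the core. For the regular paths under consideration, $\mathcal E_n=\mathcal P\cap\mathcal T$. Define
$$A=2\,\mathbf 1_{\mathcal T}\,e^{-H}\sum_{\text{edges }e\text{ of the core path}}\mathsf c(e),$$
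counting each edge once. This is a function of the core steps, and $A\le Cm^3$.

Seen from $z$, the core is a growing piece of a two-sided path whose halves both have negative $V$-drift. Along that path, $A$ is dominated by $C\sum_k(1\wedge e^{V_k})$, which has all moments. Thus $A$ converges in every $L^\theta$ to a variable $A_\infty$ with the stated properties.

By (3), conditionally on the first three items in the list, we can couple the remaining steps of $W$ with $W^*$ so that
$$S_{-k}=S^*_{-k}\qquad\text{for all }k\ge\sigma+r$$
fails with probability $O(m^4/\sqrt r)=O(1/m)$. Indeed, after the core, the two backward paths have the same step law and the same parity, and are at distance $O(m^4)$. In this coupling $W^*$ remains independent of the first three items.

Suppose the coupling succeeds and $\mathcal H$ fails. The two traces differ only by edges inside $\mathcal B$, so $B$ and $\pi^*$ may be computed in either one. By regularity, every vertex $x$ of the trace of $S$ in $\mathcal B$ is visited within $Cr$ steps of time $-n$. Hence $\rho(x,z)\le e^{-h/2}$.

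Decompose at the last visit to $\mathcal B$ and use (1):
$$1=\sum_{x\in\mathcal B}R\,P_x(\text{hit }z)\,\mathsf c(x)P_x(\text{never return to }\mathcal B).$$
The weights $\mathsf c(x)P_x(\text{never return to }\mathcal B)$ sum to $1/B$. Therefore (2) gives
$$R-e^{-h/2}\le B\le R,\qquad 0\le\pi^*-\pi\le e^{-h/2}/R.$$
Also $\mathsf a=e^HA(1+O(e^{-cm^3}))$, because any other edge touching the core has conductance at most $e^{H-cm^3}$.

Consequently, (16) differs by $O(e^{-cm^3})$ from
$$\pi^*\exp\{-t/(e^HAB)\}.\tag{17}$$
For $R\ge e^{-h/4}$ this follows from the preceding estimates. For smaller $R$, both expressions are $O(e^{-m^3})$.

If the coupling fails or $\mathcal H$ occurs, we still have $\mathsf a\le Ce^HA$ and $R,B\le\bar B$. Both (16) and (17) are then at most $\exp\{-t/(Ce^HA\bar B)\}$.

**Step 4: sum over the middle steps.** For $b>0$,
$$e^{-\gamma H}\exp\{-t/(e^Hb)\}=(b/t)^\gamma\psi\big(H+\log(b/t)\big).\tag{18}$$
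Let $H_0$ be $H$ minus the contribution of the middle steps. Then $H_0\in\mathbb G$ and $H_0=h-m^4+O(m^3)$. If $b$ does not depend on the middle steps, averaging (18) over them and summing over $j\geq0$ gives
$$(b/t)^\gamma u\big(H_0+\log(b/t)\big).$$

Take $b=CA\bar B$. The exceptional cases of Step 3 contribute at most
$$Ct^{-\gamma}E[A^\gamma]\,E\big[\bar B^\gamma(m^{-1}+\mathbf 1_{\mathcal H});\mathcal P\big],$$
which is negligible by Lemma 7. The event $\bar B>m$ is negligible in the same way.

We may now remove the restrictions on $H$, $j$ and regularity from the sum involving (17). Terms with $H\ge h-m$ were handled in Step 1. If $H<h-m$ and $\bar B\le m$, the argument of $\psi$ in (18), with $b=AB$, is below $-m/2$. Those terms total $o(1)\,t^{-\gamma}E[(AB)^\gamma;\mathcal P]$. We obtain
$$t^\gamma f(t)=\mu E\Big[\pi^*(AB)^\gamma u\big(H_0+\log(AB/t)\big);\mathcal P\Big]+o(L(h)).$$

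On $\{\bar B\le m\}$, the argument of $u$ is below $-m^4/2$. By (13), we may replace $u$ by $\Psi$, and periodicity then removes $H_0$. Finally, we may replace $A$ by $A_\infty$, using independence, Lemma 7 and the uniform continuity of $\Psi$. This proves (14). ∎

### 5.4 Evaluating the formula

The upper bound $f(t)\le Ct^{-\gamma}L(\log t)$ follows from (14) and Lemma 7.

Let $\mathcal I$ be the union of $\mathcal B$ and the incoming strand of $S^*$. Suppose $l\le\sigma$ and
$$\mathcal I\cap\big(Y[0,l]\cup Y'[0,\infty)\big)=\varnothing.\tag{19}$$
Then every path from $-\infty$ to $+\infty$ meets $Y[l,\sigma]$. By (2),
$$(1-\pi^*)B\le\varepsilon_l:=C\sum_{k\ge l}e^{-V(Y_k)}.\tag{20}$$

**Lower bound.** Take $n=\lceil C_1h\rceil$, with $C_1$ large enough that $P(\sigma>n)\le e^{-ch}$. Choose $\varepsilon>0$ so small that always $\sigma\ge5\varepsilon n$, and choose $K$ large. Since $\mathcal F_n\subset\{J_n=0\}$, Lemmas 4 and 5 provide a fixed $k$ with
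$$P(\mathcal F_n,\ \Lambda\le k)\ge cL(h).$$

Prefix both walks by the same fixed straight segment $I$ of steps $e_*$, with $V$-increment greater than $k|\lambda|$. This costs a constant factor and ensures $\mathcal P$. When $\sigma\le n$, the prefixed walks satisfy
$$Y[0,\sigma]\cap Y'[0,\infty)\subset I,\qquad w\cdot Y_\sigma\le-4\varepsilon\sqrt n+C,\qquad \min_{j\le Kn}w\cdot Y'_j\ge-\varepsilon\sqrt n-C.$$

Independently, $\max_{j\le Kn}|w\cdot W^*_j|\le\varepsilon\sqrt n$ with probability at least $c$. For large $K$, the parts of $Y'$ and $W^*$ after time $Kn$ cause a violation of (19) only with exponentially small probability. So, with probability at least $cL(h)$, all these conditions hold together with (19) for $l=\lfloor h^{1/4}\rfloor$.

On this event, every path from $\mathcal B$ to $+\infty$ passes through $I$, so $B\ge c$. Also $\varepsilon_l\le Ce^{-c_0l}$, so (20) gives $\pi^*\ge1/2$. Formula (14) yields $f(t)\ge ct^{-\gamma}L(\log t)$.

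**Ratio limit.** For $a\in\mathbb G$, apply (14) to $t$ and $e^at$ with the same $h$. The expectations coincide, by periodicity, and have order $L(h)$. Hence $f(e^at)/f(t)\to e^{-\gamma a}$.

**The case $L\equiv1$.** The expected number of pairs of times at which $Y_\sigma+W^*$ meets $Y'$ is
$$\sum_j(j+1)P(Y'_j=Y_\sigma).$$
This is exponentially small in the non-aligned case. In the aligned case, terms with $j>Ch$ contribute $o(1)$, and (3) bounds the rest by $Ch^{1-(d-1)/2}$. This tends to zero because $d\ge4$. Together with (3) and $P(\mathcal H)\to0$, this shows that (19) has probability tending to one for each fixed $l$.

By (6), $Y$ and $Y'$ meet only finitely often. Let $l$ run through the cut times of $Y$ after its last visit to $Y'$. Let $B_l$ be the resistance from $Y_l$ to infinity in the trace of $Y[0,l]\cup Y'$. The $B_l$ increase to a limit $B_\infty\in(0,\infty)$, and on (19),
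$$B_l\le B\le B_l+\varepsilon_l.$$
Thus $B\to B_\infty$ in probability, and $\pi^*\to1$ in probability by (20).

The events $\mathcal P$ converge to an event $\mathcal P_\infty$ of positive probability. Lemma 7 gives uniform integrability in (14). The last assertion of Theorem 2 follows with
$$\Pi(x)=\mu E\Big[(A_\infty B_\infty)^\gamma\,\Psi\big(\log(A_\infty B_\infty)-x\big);\ \mathcal P_\infty\Big].\qquad∎$$

## 6. Proof of Theorem 3

We apply the classical limit theorems for i.i.d. sums [F, Chapters VII, IX, XVII], together with the inverse and random time-change theorems [W, Chapter 13].

Let $\nu(n)$ count the cycles completed by time $n$. The law of large numbers gives $E\Delta=\mu\delta$. By Lemma 6,
$$X_n=\sum_{k\le\nu(n)}\Delta_k+O(\log^3n)\quad\text{a.s.}\tag{21}$$
If $\gamma>1$, then $E\tau<\infty$, $v=\mu\delta/E\tau$ and $\nu(n)/n\to1/E\tau$. The elapsed time in the current cycle is tight, so
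$$X_n-nv=\sum_{k\le\nu(n)}(\Delta_k-E\Delta)-v\sum_{k\le\nu(n)}(\tau_k-E\tau)+O_P(\log^3n).\tag{22}$$

**The cases $\gamma\in(0,1)\cup(1,2)$.** By Theorem 2 and Helly's theorem, every sequence $t\to\infty$ has a subsequence along which $f(tx)/f(t)$ converges, at continuity points, to a function $\Theta$ with
$$\Theta(x)\asymp x^{-\gamma},\qquad \Theta(e^ax)=e^{-\gamma a}\Theta(x)\quad(a\in\mathbb G).$$
This is the tail of a semistable Lévy measure. If $\mathbb G$ is dense, monotonicity gives $f(tx)/f(t)\to x^{-\gamma}$ along the full sequence.

Integrating the two-sided bound on $f$ gives $E[\tau^2;\tau\le t]\le Ct^2f(t)$, and
$$E[\tau;\tau\le t]\le Ctf(t)\quad(\gamma<1),\qquad E[\tau;\tau>t]\le Ctf(t)\quad(\gamma>1).$$
These are the truncation conditions in the convergence criterion for triangular arrays. Along the subsequence, the sum of $\lfloor s/f(t)\rfloor$ cycle durations, divided by $t$ and centred when $\gamma>1$, therefore converges to a Lévy process with Lévy tail $\Theta$ and no Gaussian part.

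For $\gamma<1$, the limit is a strictly increasing driftless subordinator. Invert it and use (21), with $b_n=\mu/f(n)$.

For $1<\gamma<2$, choose $b_n$ with $nf(b_n)\asymp1$, and with $nf(b_n)\to1$ when $\mathbb G$ is dense. In the discrete case, pass to a further subsequence along which $nf(b_n)$ converges. Then $b_n\asymp(n\ell_n)^{1/\gamma}$. The first sum in (22) is $o_P(b_n)$, and the second gives the stated limit.

**The case $\gamma=1$.** Here $E(\tau\wedge n)\asymp\ell_n\log n$. Put $k_n=n/E(\tau\wedge n)$. Both $k_nf(n)$ and $k_nE(\tau\wedge n)^2/n^2$ are $O(1/\log n)$. Truncation and Chebyshev's inequality give
$$n^{-1}\sum_{k\le sk_n}\tau_k\to s\quad\text{in probability}.$$
Invert and use (21), with $b_n=\mu k_n$.

**The case $\gamma=2$.** Here $E(\tau\wedge t)^2\asymp L(\log t)\log t$, which dominates $t^2f(t)$. So $\tau$ is in the domain of attraction of the normal law, with
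$$b_n^2\sim nE(\tau\wedge b_n)^2\asymp n\ell_n\log n.$$
Since $\sqrt n=o(b_n)$, only the second sum in (22) contributes.

**The case $\gamma>2$.** Apply Donsker's theorem to (22). The limiting covariance is $\operatorname{Cov}(\Delta-v\tau)/E\tau$.

Suppose $y\cdot(\Delta-v\tau)=0$ almost surely. If $y\cdot v\ne0$, then $\tau\le CM$, which contradicts Theorem 2 and Lemma 6. Thus $y\cdot\Delta=0$ almost surely. This gives $y\cdot S_n=O(\log^3n)$, which forces $y=0$. The covariance is therefore nondegenerate.

Finally, suppose $L\equiv1$. Substitute $t^\gamma f(t)=\Pi(\log t)+o(1)$ into the definitions of $b_n$. For $\gamma=1,2$, integration averages the periodic function $\Pi$. In the stable cases, $\Pi$ is constant. This gives the asserted exact normalisations. ∎
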